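# Temperature-uniform error bounds and exact rates for the Markov state model of a protein-like chain in an implicit solvent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Smoluchowski dynamics of a chain with step potentials is reduced to a Markov state model with a controlled error. No reaction coordinate is introduced, a transition may change any number of bonds, and the individual states need not be long-lived. For an ensemble prepared in any state, the summed error in the populations is shown to be at most $C\Lambda^4\tau/t$ at all times $t\ge64\Lambda^4\tau$. Here $C$ is an absolute constant, $\tau$ is the longest relaxation time inside a state, and $\Lambda$ is bounded by the logarithm of a geometric constant. The bound is uniform in temperature, so it covers folding from a state whose equilibrium population tends to zero, and its order in $\tau/t$ is optimal. A similar bound is obtained for a model with non-negative rates that can be estimated from short trajectories. The rate matrix is expressed, to any relative accuracy and at all temperatures, through finitely many temperature-independent matrices. A solvable example shows that the pairwise first-passage formula for the rates can be wrong at leading order.

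## I. Introduction

In a folding experiment a protein is prepared in extended conformations and then placed under conditions that favor a compact structure. The initial ensemble is very improbable at equilibrium, and it becomes more so as the temperature is lowered. The relaxation that follows is usually described by rate equations for the populations of a finite set of states. One would like to know which rates belong in these equations and how large an error they produce.

Chains with discontinuous potentials are a natural setting for these questions, since their states are fixed by geometry. For such chains Schofield and Bayat [1] derived a Markov state model in which the rate of breaking a bond of energy $\epsilon$ obeys

$$k_f^{-1}=\langle\tau(a)\rangle+e^{\beta\epsilon}e^{\Delta S/k_B}\langle\tau(b)\rangle .\tag{1}$$

Here $\Delta S$ is the entropy of the bonded state $a$ relative to the unbonded state $b$. The two times are temperature-independent first-passage integrals along the bond length [2]. Colberg and Schofield developed this model further and used it to optimize folding times [3]. The derivation assumes that every state equilibrates long before it is left, that bonds change one at a time, and that a bond length is the only slow coordinate. It gives no bound on the error.

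For general reversible dynamics, Hummer and Szabo identified the rate matrix that reproduces the time integrals of the population correlation functions [4,5]. Rigorous error estimates are mostly stated in the norm weighted by the equilibrium density. They include those of Sarich, Noé and Schütte [6] and the bounds of order $1/t$ of Fornace and Lindsey [7]. When applied to an initial state of equilibrium population $p_a$, such estimates acquire a factor $p_a^{-1/2}$, which for the unfolded state grows exponentially with $\beta$.

Other approaches have different limitations. Relative entropy estimates [8,9] contain constants that depend on the generator and on the equilibrium measure. For discrete states they use local-equilibrium rates, which diverge for diffusion across a sharp boundary. The recent trace-norm estimates of Li, Lin and Ragone [10] assume a nearly idempotent propagator and grow with the number of time steps. Metastability theory yields exponential laws and limiting Markov chains for sets that are themselves long-lived [11,12].

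In this article the Markov model of a chain with step potentials is derived without the three assumptions behind Eq. (1). The main result, Eqs. (18) and (19), bounds the error in the populations from any initial state, uniformly in temperature and for arbitrarily long times. To our knowledge no bound of this kind has been available. We also obtain the exact counterpart of Eq. (1) and its extension to many states.

The model and two constants describing its geometry are defined in Sec. II. The rate matrix, its spectrum and its temperature dependence are analyzed in Sec. III and illustrated with a solvable system. Folding is treated in Sec. IV, and Sec. V contains conclusions. The longer proofs are given in the appendices.

## II. Model

We consider $N$ beads that interact through hard cores, infinite square wells and finite steps, as in Ref. [1]. Once the center of mass is removed, the allowed configurations form a bounded open set. Let $\Omega$ be a connected component of this set, with volume $V$.

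We divide $\Omega$ into $n$ connected states $\Omega_a$ on each of which the energy is constant. Their volumes are $V_a$ and their indicator functions are $\chi_a$. For the helix-forming chain of Ref. [1], a state is specified by the occupied wells and shoulders, and by a connected component if there are several.

The distinct energies $E_0>E_1>\dots>E_\ell$ define *levels* $m=0,\dots,\ell$. Let $U_m$ be the open region formed by the levels $m,\dots,\ell$, so that $U_0=\Omega$, and let $U_{\ell+1}$ be empty.

We assume that the states and the regions $U_m$ have Lipschitz boundaries. For pair potentials this holds whenever the walls and steps meet transversally. The distances that are at a threshold can then be used as local coordinates, and each region is monotone in these coordinates and hence bounded by a Lipschitz graph. The $U_m$ may be disconnected, so misfolded traps are allowed.

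Let $P$ replace a function by its average over each state, and let $Q=1-P$. For a region $S$ we write

$$|u|_S^2=\int_S|u|^2\,d\mathbf r,\qquad I_S(u)=D\int_S|\nabla u|^2\,d\mathbf r,$$

where $D$ is the diffusion coefficient of a bead. A subscript $m$ in place of $S$ denotes level $m$. We hold $D$ fixed, since its temperature dependence only rescales time.

The first geometric constant is the smallest $\tau$ such that

$$|Qu|^2_{\Omega_a}\le\tau\,I_{\Omega_a}(u)\tag{2}$$

for all states and all $u$ in the Sobolev space $H^1(\Omega)$. It is the longest relaxation time of free diffusion inside a state with reflecting walls.

The second constant measures the cost of extending a function from low to high energies. Let $B\ge1$ be a number with the following property. For all $0\le m\le m'\le\ell+1$ and $u\in H^1(\Omega)$, there is a $\phi\in H^1(\Omega)$ with $\nabla\phi=\nabla u$ on $U_m$ and $P\phi=Pu$ on $U_{m'}$, such that

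$$\tau I_\Omega(\phi)+|P\phi|_\Omega^2\le B^2\left[\tau I_{U_m}(u)+|Pu|^2_{U_{m'}}\right].\tag{3}$$

A finite $B$ exists. On each component of $U_m$ that does not meet $U_{m'}$, subtract from $u$ its mean. By the Poincaré inequality, the bracket in Eq. (3) controls the $H^1(U_m)$ norm of the result. One then applies the bounded extension operator $H^1(U_m)\to H^1(\Omega)$, which exists for Lipschitz regions [13].

Neither $\tau$ nor $B$ depends on the temperature. They are also unchanged if the energies are varied without changing their order.

## III. Dynamics

We take the friction to be large, so that the Smoluchowski equation applies. Let $w=e^{-\beta E}/Z$ be the equilibrium density, $w_m$ its value on level $m$, and $p_a$ the equilibrium population of state $a$. Define

$$\langle u,v\rangle=\int_\Omega w\,u\bar v\,d\mathbf r,\qquad \mathcal E(u,v)=D\int_\Omega w\,\nabla u\cdot\nabla\bar v\,d\mathbf r,\tag{4}$$

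with $\|u\|^2=\langle u,u\rangle$ and $\mathcal E(u)=\mathcal E(u,u)$.

Let $A\ge0$ be the self-adjoint operator associated with $\mathcal E$ on $H^1(\Omega)$. If the probability density is written as $wh$, the Smoluchowski equation is $\partial_th=-Ah$. This form includes the reflecting walls and the jump conditions at the steps. The populations are $c_b(t)=\langle h(t),\chi_b\rangle$.

Because $w$ is constant on each state, Eq. (2) gives

$$\|Qu\|^2\le\tau\,\mathcal E(u)\tag{5}$$

at every temperature.

### A. Variational expression for the transition matrix

Let $v$ be constant on each state, and let $\Phi v$ minimize $\mathcal E(u)$ subject to $Pu=v$. By Eq. (5) the minimizer exists, is unique and is linear in $v$. We define an operator $M$ on the range of $P$, and the corresponding rate matrix, by

$$\langle Mv,v'\rangle=\mathcal E(\Phi v,\Phi v'),\qquad K_{ba}=-\frac{\mathcal E(\Phi\chi_a,\Phi\chi_b)}{p_a}.\tag{6}$$

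The equation $\dot v=-Mv$ is equivalent to $\dot{\mathbf c}=\mathbf K\mathbf c$. The matrix $\mathbf K$ satisfies detailed balance, and it conserves probability because $\Phi1=1$.

For $\nu\ge0$, define $\Phi_\nu$ and $M(\nu)$ in the same way from the form $\mathcal E(u)+\nu\|Qu\|^2$. For complex $s$ off the half-line $(-\infty,0]$,

$$P(A+sP+\nu Q)^{-1}P=\big(s+M(\nu)\big)^{-1}P.\tag{7}$$

To see this, let $(A+sP+\nu Q)h=v$. Testing against functions annihilated by $P$ shows that $h=\Phi_\nu Ph$. Testing against $\Phi_\nu v'$ then gives $(s+M(\nu))Ph=v$.

The exact Laplace-transformed dynamics corresponds to $\nu=s$, and the Markov model corresponds to $\nu=0$. Thus $\mathbf K$ is the plateau value of the projected flux correlation matrix of Ref. [1] in the overdamped limit, with no further approximation. It is also the Hummer–Szabo matrix [4] of the diffusion. Constrained minimizers such as $\Phi$ are familiar from numerical homogenization [14].

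### B. Relaxation times and equilibrium correlation functions

Let $0=\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $A$, and let $0=\kappa_1<\kappa_2\le\dots\le\kappa_n$ be those of $M$.

**Result 1.** *At every temperature, for $2\le j\le n$ and $t>0$,*

$$\kappa_j^{-1}\le\lambda_j^{-1}\le\kappa_j^{-1}+\tau,\qquad\lambda_{n+1}^{-1}\le\tau,\tag{8}$$

$$\big\|Pe^{-tA}P-e^{-tM}P\big\|\le\frac{2\tau}{\pi t}.\tag{9}$$

These preliminary bounds adapt known arguments. Equation (8) is an eigenvalue enclosure of the type used in Ref. [15], and Eq. (9) is the analogue for a partition of the estimates in Ref. [7].

Since $\|\Phi v\|\ge\|v\|$, the min–max principle on the range of $\Phi$ gives $\lambda_j\le\kappa_j$. Suppose next that $Pu$ is orthogonal to the first $j-1$ eigenvectors of $M$. Then $\mathcal E(u)\ge\kappa_j\|Pu\|^2$, and Eq. (5) gives $\|u\|^2\le(\kappa_j^{-1}+\tau)\mathcal E(u)$. The max–min principle yields the second inequality in Eq. (8). Imposing $Pu=0$ yields the third.

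For Eq. (9), the difference of the Laplace transforms is

$$\Delta(s)=-s\,P(A+sP)^{-1}Q\;Q(s+A)^{-1}P .$$

If $|\arg s|\le2\pi/3$, then $x/|s+x|^2\le1/|s|$ for all $x\ge0$. By the spectral theorem, both $u=(s+A)^{-1}v$ and $u=(A+\bar sP)^{-1}v=\Phi(\bar s+M)^{-1}v$ satisfy $\mathcal E(u)\le\|v\|^2/|s|$. Equation (5) then gives $\|\Delta(s)\|\le\tau$. Inverting along the rays $\arg s=\pm2\pi/3$ gives the bound $(\tau/\pi)\int_0^\infty e^{-rt/2}dr$, which is Eq. (9).

### C. Temperature dependence of the rate constants

Consider first a system with two states $a$ and $b$. Set $k_f=K_{ba}$ and $z=p_a/p_b=e^{\beta\epsilon}e^{\Delta S/k_B}$. Let $T_a$ and $T_b$ be the mean times to reach the dividing surface from a uniform start in each state, computed in the full configuration space.

**Result 2.** *There is a finite, non-negative, temperature-independent measure $\mu$ such that*

$$k_f^{-1}=T_a+z\,T_b+\int_{(0,1)}\frac{z\,d\mu(\xi)}{\xi z+1-\xi}.\tag{10}$$

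The proof follows the spectral method for two-phase composites [16]. Write $\mathcal E=p_a\mathcal E_a+p_b\mathcal E_b$ with $\mathcal E_a=I_{\Omega_a}/V_a$ and $\mathcal E_b=I_{\Omega_b}/V_b$. Let $L(u)$ be the average of $u$ over $a$ minus its average over $b$. By Eq. (6), $p_ak_f$ is the minimum of $\mathcal E(u)$ subject to $L(u)=1$, so that

$$(p_ak_f)^{-1}=\max_u\,\big[2L(u)-\mathcal E(u)\big].$$

Use $\mathcal E_a+\mathcal E_b$ as the inner product on real functions modulo constants. It represents $\mathcal E_a$ by an operator $0\le Y\le1$ and $L$ by a vector $\psi$, neither of which depends on temperature. The maximum equals $\int_{[0,1]}d\mu(\xi)/[\xi p_a+(1-\xi)p_b]$, where $\mu$ is the spectral measure of $Y$ in $\psi$.

The mass of $\mu$ at $\xi=1$ is the maximum of $2L(u)-\mathcal E_a(u)$ over functions that vanish on $b$. The maximizer solves $-D\nabla^2u=1$ in $a$ with an absorbing dividing surface, so this mass is $T_a$. Likewise the mass at $\xi=0$ is $T_b$. This proves Eq. (10).

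Restricting the maximum to functions of the bond length gives Eq. (1), with relative diffusion coefficient $2D$. For two states, Eq. (1) with this coefficient is therefore an upper bound on the rate, as expected for projected dynamics [17]. The exact rate contains the many-dimensional passage times and an additional term that is concave in $z$.

Now let the number of states be arbitrary. Suppose, as in Ref. [1], that $E_m=E_0-m\epsilon$, where some levels may be empty. Let $\eta=e^{-\beta\epsilon}$, and let $m_a$ be the level of state $a$.

**Result 3.** *The matrix $\mathbf K$ is analytic in $\eta$ on a neighborhood of $[0,1]$. There are constants $C_0$ and $q<1$, depending only on the geometry, with the following property. For each $k$ there are temperature-independent symmetric matrices $\Theta_j$ such that the matrix*

$$K^{[k]}_{ba}=-\frac{\eta^{m_a-\ell}}{V_a}\sum_{j=0}^{3\ell+2k}\eta^j\,(\Theta_j)_{ba}\tag{11}$$

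*corresponds to an operator $M^{[k]}$ obeying*

$$M\le M^{[k]}\le(1+C_0q^k)\,M\qquad\text{for all }0<\eta\le1.\tag{12}$$

The proof, which constructs the $\Theta_j$, is in Appendix A. By the min–max principle, Eq. (11) reproduces every $\kappa_j$ with relative error at most $C_0q^k$, including rates that are exponentially small in $\beta$. The main convenience of Eq. (1), that one set of geometric data serves at all temperatures, thus survives in the exact theory. Related approximations, uniform in the contrast, are known for elliptic equations with disjoint inclusions [18].

### D. A solvable model with two bonds

Consider a bead with $D=1$ on the interval $|x|<3/2$. It is bonded to a fixed partner on the left when $x<-1/2$ (state 1) and to one on the right when $x>1/2$ (state 3). In between it is unbonded (state 2). This is a square-barrier problem of the kind solved in Ref. [19], and $\tau=1/\pi^2$.

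By symmetry, even and odd functions can be treated on the half interval. The even problem has two states in one dimension, where Eq. (1) is exact, and gives $K_{21}^{-1}=1/3+1/(6\eta)$.

For the odd rate $\kappa=K_{21}+2K_{31}$, Eq. (7) with $\nu=0$ and $s\to0$ gives $\kappa^{-1}=\int_0^{3/2}J^2/\tilde w\,dx$. Here $J=\min(1,\,3/2-x)$ is the steady flux, and $\tilde w$ equals $\eta$ in state 2 and $1$ in state 3. Hence

$$\kappa^{-1}=\frac1{2\eta}+\frac13,\qquad K_{31}=-\frac{6\eta}{(1+2\eta)(3+2\eta)}.\tag{13}$$

The odd eigenfunctions of $A$ are proportional to $\sin(\sqrt\lambda\,x)$ in state 2 and to $\cos[\sqrt\lambda\,(3/2-x)]$ in state 3. The jump conditions require $\tan\sqrt\lambda\,\tan(\sqrt\lambda/2)=\eta$. For an ensemble started in state 1, let $X=c_1-c_3$. Expanding the slowest odd mode and its amplitude for small $\eta$ gives

$$\lambda^{-1}=\frac1{2\eta}+\frac5{12}+O(\eta),\qquad X(t)=\Big(1-\frac\eta6\Big)e^{-y}+O(\eta^2),\tag{14}$$

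where $y=\lambda t>0$ is held fixed. The difference $\lambda^{-1}-\kappa^{-1}$ tends to $1/12$, just below the bound $1/\pi^2$ in Eq. (8). Three conclusions follow.

First, the pairwise formula fails at leading order. Both passage times in Eq. (1) equal $1/3$, so it predicts that $X$ decays at the rate $3\eta/(1+\eta)$. At low temperature this is too large by a factor of $3/2$, although the relaxation is then arbitrarily slow compared with $\tau$. The reason is that the intermediate state is not long-lived.

Second, the order $\tau/t$ is optimal. Equations (13) and (14) give

$$X(t)-e^{-\kappa t}=\frac{\pi^2}{12}\,y(y-1)e^{-y}\,\frac\tau t+O(\eta^2).\tag{15}$$

At $y=5/2$ the coefficient of $\tau/t$ exceeds $1/4$, compared with $2/\pi$ in Eq. (9). No mirror-symmetric three-state rate matrix achieves a better order. Any such matrix makes $X$ a pure exponential, whereas $X(2t)-X(t)^2=\eta e^{-2y}/6+O(\eta^2)$.

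Third, off-diagonal elements of $\mathbf K$ can be negative. We therefore also construct a model with non-negative rates below.

## IV. Markov model of the folding dynamics

Let the chain start from the uniform distribution in state $a$, so that $h_0=\chi_a/p_a$. Let $H=\ln(1/p_a)$ be its excess free energy in units of $k_BT$. We measure errors by $\|\mathbf c\|_1=\sum_b|c_b|$.

Equation (9) bounds this error by $2e^{H/2}\tau/(\pi t)$. For the unfolded 25-bead chain, the entropies tabulated in Ref. [1] give $H\gtrsim8\beta\epsilon-31.8$. This bound therefore deteriorates at least as fast as $e^{4\beta\epsilon}$. To remove the divergence, define

$$\Lambda=\min\Big\{2+\frac H2,\ \Lambda_0\Big\},\qquad\Lambda_0=\frac12\ln\frac V{V_a}+2(\ell+1)\ln(10B).\tag{16}$$

To obtain non-negative rates, let $R_{ba}$ be the probability that a trajectory started uniformly in $a$ is in $b$ after an independent, exponentially distributed time of mean $1/\gamma$. Set

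$$\mathbf K^{(\gamma)}=\gamma(\mathbf R-\mathbf 1).\tag{17}$$

The matrix $\mathbf R$ represents the self-adjoint operator $P\gamma(\gamma+A)^{-1}P$. Hence $\mathbf K^{(\gamma)}$ has non-negative off-diagonal elements and obeys detailed balance. Exponential clocks play a related role in Refs. [11,12].

**Result 4 (main result).** *There is an absolute constant $C$ such that, for every system of Sec. II, every temperature and every initial state $a$,*

$$\big\|\mathbf c(t)-e^{\mathbf Kt}\mathbf c(0)\big\|_1\le C\Lambda^4\,\frac\tau t\qquad\text{for }t\ge64\Lambda^4\tau,\tag{18}$$

$$\big\|\mathbf c(t)-e^{\mathbf K^{(\gamma)}t}\mathbf c(0)\big\|_1\le C\Lambda^4\Big(\gamma\tau+\frac1{\gamma t}\Big)\qquad\text{for all }\gamma,t>0.\tag{19}$$

The proof has two parts. Appendix B bounds the Laplace-transformed populations at complex frequencies by a constant $e^{\Lambda}$, which may be very large but stays finite as the temperature tends to zero. Appendix C combines this bound with the positivity of probabilities to replace the constant by a power of its logarithm.

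By linearity, the result extends to any initial ensemble of local equilibrium form, with the largest $\Lambda$ among the occupied states. Summing populations cannot increase the error, so the bounds also hold for the bond patterns used in Ref. [1].

If the folding time $t_f$ is large compared with $\Lambda_0^4\tau$, Eq. (18) shows that the error at $t_f$ and at all later times is $O(\Lambda_0^4\tau/t_f)$. Equation (15) shows that the order $\tau/t$ is attained at fixed geometry. The number of states, which can be exponential in $N$, does not appear in the bound. For the helix-forming chain, $\ell$ grows at most linearly with $N$ because excluded volume limits the number of contacts per bead. The volume ratio and the constant $B$ enter only through their logarithms.

In Eq. (19), the choice $\gamma=(\tau t_0)^{-1/2}$ gives an error of at most $2C\Lambda_0^4(\tau/t_0)^{1/2}$ for all $t\ge t_0$. Transition probabilities at a mean lag $(\tau t_0)^{1/2}$ therefore determine the kinetics at all later times. The lag need not be increased as the chain is cooled, however deep its traps become.

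The low-temperature regime found in Ref. [1] can now be justified for the microscopic dynamics. By Result 3, $\mathbf K$ has a limit $\mathbf K_0$ as $\beta\to\infty$. At any fixed $t\ge64\Lambda_0^4\tau$, every limit point of the true populations lies within $C\Lambda_0^4\tau/t$ of $e^{\mathbf K_0t}\mathbf c(0)$.

The constant $C$ produced by the proof is large. At moderate temperatures the following companion estimate is more useful numerically. Let $\bar{\mathbf c}_k$ be the true populations averaged over an observation time that is the sum of $k$ independent exponential lags. This time has mean $k/\gamma$ and relative spread $k^{-1/2}$. Appendix D shows that

$$\big\|\bar{\mathbf c}_k-\mathbf R^k\mathbf c(0)\big\|_1\le\sqrt{2\gamma\tau H}\qquad\text{for every }k.\tag{20}$$

## V. Summary and conclusions

The Markov state model of a chain with step potentials has been derived from the Smoluchowski equation with a bound on its error. The only dynamical quantity in the bound is the temperature-independent relaxation time $\tau$ inside the states. Every relaxation time of the model is correct to within $\tau$. The populations evolving from any initial state are correct to the optimal order $\tau/t$, uniformly in temperature. The first-passage formula for the rates is replaced by Eq. (10) for two states and by Eq. (11) for many.

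Several limitations remain. Overdamped motion and Lipschitz boundaries are assumed, and the latter have not been verified for the particular radii of Ref. [1]. We have not evaluated $\tau$ or $B$ for that chain, and the bounds say nothing about a process whose time scale is comparable with $\tau$. The fourth power of $\Lambda$ is not claimed to be optimal. Finally, the exact rates require many-dimensional calculations or short trajectories, which cost more than the quadratures in Eq. (1). The example of Sec. III D shows that those quadratures are not sufficient in general.

## Appendix A: Analytic dependence on temperature

Let $\mathcal V$ be the space of $u\in H^1(\Omega)$ with $Pu=0$, normed by $I_\Omega(u)^{1/2}$. Let $\mathcal V_m$ consist of its elements that vanish on $U_{m+1}$, so that $\mathcal V_{-1}=0$ and $\mathcal V_\ell=\mathcal V$. Let $\mathcal W_m$ be the orthogonal complement of $\mathcal V_{m-1}$ in $\mathcal V_m$. For each state, fix a smooth function $b_a$ supported inside $\Omega_a$ with $Pb_a=\chi_a$.

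An element $u\in\mathcal W_m$ has the least norm among elements of $\mathcal V$ that agree with it on $U_m$. One such element is obtained from Eq. (3) with $m'=m$, after removing its averages outside $U_m$ with the $b_a$. Hence $I_\Omega(u)$ is at most a constant times $I_{U_m}(u)=I_m(u)$, and $I_m$ is coercive on $\mathcal W_m$.

Write $\Phi v=\sum_av_ab_a+\sum_mu_m$ with $u_m\in\mathcal W_m$. Since $w_j\propto\eta^{-j}$, the conditions for a minimum are

$$\sum_{j\le m}\eta^{m-j}I_j(\Phi v,\phi)=0\qquad(\phi\in\mathcal W_m,\ 0\le m\le\ell),$$

where $I_j(\cdot,\cdot)$ is the sesquilinear form of $I_j$. This linear system for the $u_m$ is polynomial in $\eta$. It is invertible for $0<\eta\le1$ by the Lax–Milgram lemma.

At $\eta=0$, equation $m$ involves only $u_m,\dots,u_\ell$, because the other components vanish on level $m$. The system is then triangular with coercive diagonal blocks, so it is again invertible. Thus $\Phi(\eta)$ is analytic near $[0,1]$. The same holds for $\mathbf K$, since $b_a-\Phi\chi_a\in\mathcal V$ implies $K_{ba}=-I_{\Omega_a}(b_a,\Phi\chi_b)/V_a$ for real $\eta$.

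For $\ell=0$ nothing depends on $\eta$, so take $\ell\ge1$. Write $\Phi=\Pi+\eta^\ell F$, where $\Pi$ is the Taylor polynomial of degree $\ell-1$ at zero. Let $F_k$ be the Chebyshev interpolant of $F$ of degree $k$ on $[0,1]$. It converges geometrically because $F$ is analytic near that interval [20].

Set $\Phi^{[k]}=\Pi+\eta^\ell F_k$. The identities $P\Phi v=v$ and $\Phi1=1$ hold for all $\eta$, so they are inherited by $\Phi^{[k]}$. Define $M^{[k]}$ and $\mathbf K^{[k]}$ by inserting $\Phi^{[k]}$ in Eq. (6). Expanding $\mathcal E=w_\ell\sum_m\eta^{\ell-m}I_m$ in powers of $\eta$ gives Eq. (11).

Since $\Phi v$ is a minimizer,

$$\mathcal E(\Phi^{[k]}v)=\mathcal E(\Phi v)+\eta^{2\ell}\,\mathcal E\big((F_k-F)v\big).$$

We may take $\int_\Omega v\,d\mathbf r=0$. Because $w\le w_0\eta^{-\ell}$, the last term is at most a geometric constant times $w_0q^k|v|_\Omega^2$. The Poincaré inequality on $\Omega$ shows that $\mathcal E(\Phi v)\ge w_0I_\Omega(\Phi v)$ is at least a positive geometric constant times $w_0|v|^2_\Omega$. This proves Eq. (12).

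## Appendix B: A bound at complex frequencies

Let $f$ be real and constant on each state, with $|f|\le1$. Let $|\arg s|\le3\pi/4$ and $\theta\in\{0,1\}$, and let $g$ be complex with $|g|\le g_0=1/(8\tau)$. We show that the solution of

$$\big[A+sP+(\theta s+g)Q\big]h=h_0\tag{B1}$$

satisfies

$$|s\,\langle h,f\rangle|\le e^\Lambda\,|1+s\tau|^\alpha .\tag{B2}$$

Here $\alpha=0$ if $\Lambda=2+H/2$, and $\alpha=\ell+1$ otherwise. In both cases $\alpha\le\Lambda$ and $\Lambda\ge2$.

Put $\rho=1+|s|\tau$. To each level $m$ we assign two terms, each consisting of a form, a seminorm and a weight:

| Term | Form $a_j(u,u)$ | Seminorm $N_j(u)^2$ | Weight $\omega_j$ |
|---|---|---|---|
| gradient | $\tau I_m(u)+(\theta s+g)\tau\lvert Qu\rvert_m^2$ | $\tau I_m(u)+\theta\lvert s\rvert\tau\lvert Qu\rvert_m^2$ | $w_m$ |
| average | $e^{i\arg s}\rho\,\lvert Pu\rvert_m^2$ | $\rho\,\lvert Pu\rvert_m^2$ | $w_m\lvert s\rvert\tau/\rho$ |

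Equation (B1) then reads $\sum_j\omega_ja_j(h,\phi)=\tau\langle h_0,\phi\rangle$ for all $\phi\in H^1(\Omega)$. Using Eq. (2) and $\cos(3\pi/8)-1/8>1/4$, we have

$$\operatorname{Re}\big[e^{-i(\arg s)/2}a_j(u,u)\big]\ge\tfrac14N_j(u)^2,\qquad|a_j(u,\phi)|\le\tfrac98N_j(u)N_j(\phi).\tag{B3}$$

By the Lax–Milgram lemma, $h$ exists and is analytic in $s$ and $g$.

Taking $\phi=h$ gives $\frac14|s|\|Ph\|^2\le\|h_0\|\|Ph\|$. Hence $|s\langle h,f\rangle|\le4e^{H/2}$, which proves Eq. (B2) in the first case.

For the second case we proceed through the terms in order of weight, in the spirit of estimates for quasi-monotone coefficients [21]. Number them so that $\omega_1\ge\dots\ge\omega_{2\ell+2}$, and set

$$y_j=\omega_jN_j(h),\qquad x_k^2=\sum_{j\le k}\omega_jN_j(h)^2,\qquad y_*=\frac{\tau}{\sqrt{\rho V_a}} .$$

The first $k$ terms are the gradient terms of some region $U_m$ and the average terms of some $U_{m'}$, with $m\le m'$. Let $\phi$ be the function that Eq. (3) associates with $u=h$. On $U_m$ the difference $\phi-h$ is constant in each state, and on $U_{m'}$ it vanishes. Therefore $a_j(h,\phi)=a_j(h,h)$ for $j\le k$.

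Equations (2) and (3) give

$$N(\phi)^2\equiv\sum_{\text{all }j}N_j(\phi)^2\le\rho B^2\sum_{j\le k}N_j(h)^2\le\frac{\rho B^2x_k^2}{\omega_k}.$$

In addition, $|\langle h_0,\phi\rangle|$ is the modulus of the average of $\phi$ over state $a$, so $\tau|\langle h_0,\phi\rangle|\le y_*N(\phi)$. Testing the equation with $\phi$ and using Eq. (B3) yields

$$\tfrac14x_k^2\le\Big(y_*+\tfrac98\sum_{j>k}y_j\Big)N(\phi).$$

Consequently,

$$y_k\le\sqrt{\omega_k}\,x_k\le5B\sqrt\rho\,\Big(y_*+\sum_{j>k}y_j\Big).$$

The Boltzmann weights have dropped out of this recursion. Iterating downward from $k=2\ell+2$ gives

$$\sum_jy_j\le(1+5B\sqrt\rho)^{2\ell+2}y_*\le(36B^2\rho)^{\ell+1}y_* .$$

The Cauchy–Schwarz inequality on each level now gives

$$|\langle h,f\rangle|\le\sqrt V\sum_mw_m|Ph|_m\le\frac{\sqrt{\rho V}}{|s|\tau}\sum_jy_j\le\frac1{|s|}\sqrt{\frac V{V_a}}\,(36B^2\rho)^{\ell+1}.$$

Since $|1+s\tau|\ge\rho\cos(3\pi/8)$, we have $36\rho\le100|1+s\tau|$. This proves Eq. (B2) with $\Lambda=\Lambda_0$.

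## Appendix C: Error of the Markov model

In this appendix $C$ denotes absolute constants. Define

$$G(s,g)=\big\langle(s+A+gQ)^{-1}h_0,\,f\big\rangle .$$

Then $G(s,0)$ is the Laplace transform of $\sum_bf_bc_b(t)$. It suffices to bound the error in this sum for every $f$ with $|f|\le1$.

We use the two-constants theorem [22]. If a bounded analytic function has modulus at most $m_1$ on one part of the boundary of a domain and at most $m_2$ on the rest, its modulus inside is at most $m_1^{1-\omega}m_2^\omega$. Here $\omega$ is the harmonic measure of the second part. Interpolating in this way between a probabilistic bound and a Hilbert space bound goes back to Stein and Davies [23]. We apply it both to the frequency and to the auxiliary rate $g$.

**Interpolation.** Let $\Psi=sG(s,g)(1+s\tau)^{-\alpha}$ and $\delta=1/(4\Lambda)$. By Eq. (B2), $|\Psi|\le e^\Lambda$ for $|\arg s|\le3\pi/4$ and $|g|\le g_0$.

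For real $g\ge0$, the operator $-A+g(P-1)$ generates a Markov process. The chain diffuses and, at rate $g$, is redrawn uniformly from its current state. Hence $|G|\le1/\operatorname{Re}s$ in the right half-plane, and $|\Psi|\le1/\sin\delta\le2\pi\Lambda$ for $|\arg s|\le\pi/2-\delta$.

Between the rays $|\arg s|=\pi/2-\delta$ and $|\arg s|=3\pi/4$, harmonic measure is linear in the angle. That of the outer ray is at most $12\delta/\pi<1/\Lambda$ up to the angle $\pi/2+2\delta$. Thus $|\Psi|\le2\pi e\Lambda$ for $0\le g\le g_0$ and $s$ in the sector

$$\mathcal S=\{|\arg s|\le\pi/2+2\delta\}.$$

Now fix $s\in\mathcal S$ and write $g=g_0\zeta^2$, with $\zeta$ in the upper half of the unit disk. The bound just obtained holds on the diameter. The semicircle has harmonic measure

$$\frac2\pi\arg\frac{1+\zeta}{1-\zeta}\le\frac4\pi|\zeta| .$$

Therefore $|\Psi|\le C\Lambda$ for $|g|\le g_1=g_0/\Lambda^2$. Applying the Schwarz lemma in $g$, we conclude that for $s\in\mathcal S$ and $|g|\le g_1$,

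$$|G(s,g)|\le\frac{C\Lambda}{|s|}e^{\Lambda|s|\tau},\qquad|G(s,g)-G(s,0)|\le\frac{C\Lambda^3\tau|g|}{|s|}e^{\Lambda|s|\tau}.\tag{C1}$$

**Inversion contour.** We invert the Laplace transforms along the contour $\Gamma$ given by $s=t^{-1}+re^{\pm i(\pi/2+\delta)}$ with $r\ge0$. On $\Gamma$ we have $|s|\ge1/(2t)$, and $|s|$ differs from $r$ by at most $1/t$. Since $\sin\delta\ge3/(16\Lambda)$, it follows for $t\ge16\Lambda^2\tau$ and any $s_0\ge0$ that

$$\int_{\Gamma,\ |s|\ge s_0}|e^{st}|\,e^{\Lambda|s|\tau}\,|ds|\le\frac{C\Lambda}t\,e^{-s_0t/(8\Lambda)}.\tag{C2}$$

**Proof of Eq. (18).** By Eq. (7), the transform of the Markov prediction is $\langle(A+sP)^{-1}h_0,f\rangle$. For $|s|\le g_1$ this equals $G(s,-s)$. By Eq. (C1), it differs from $G(s,0)$ by at most $C\Lambda^3\tau e^{\Lambda|s|\tau}$. This part of $\Gamma$ therefore contributes at most $C\Lambda^4\tau/t$.

For $|s|>g_1$, we bound the two transforms separately by Eq. (B2), with $g=0$ and $\theta=0$ or $1$. By Eq. (C2) they contribute at most

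$$\frac{C\Lambda}{g_1t}\exp\Big(\Lambda-\frac t{64\Lambda^3\tau}\Big).$$

This is at most $C\Lambda^3\tau/t$ when $t\ge64\Lambda^4\tau$, which proves Eq. (18).

**Proof of Eq. (19).** Both vectors are probability distributions, so the left side is at most 2. We may therefore assume $\Lambda^4[\gamma\tau+1/(\gamma t)]\le10^{-3}$. Then Eq. (C2) applies and $\sqrt2\gamma\le g_1$.

By Eq. (7), $\mathbf R$ represents $\gamma(\gamma+M(\gamma))^{-1}$. With $\sigma=s\gamma/(s+\gamma)$,

$$\Big[s+\gamma-\gamma^2\big(\gamma+M(\gamma)\big)^{-1}\Big]^{-1}=\frac1{s+\gamma}+\frac{\gamma^2}{(s+\gamma)^2}\big(\sigma+M(\gamma)\big)^{-1}.$$

Using Eq. (7) again, the transform of the Markov prediction is

$$G_\gamma(s)=\frac{f_a}{s+\gamma}+\frac{\gamma^2}{(s+\gamma)^2}\,G(\sigma,\gamma-\sigma).$$

On $\Gamma$ we have $|s+\gamma|\ge\max(|s|,\gamma)/\sqrt2$, so both $|\sigma|$ and $|\gamma-\sigma|$ are at most $\sqrt2\gamma$. Also $|\arg\sigma|\le|\arg s|$, because $1/\sigma=1/s+1/\gamma$.

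Suppose first that $|s|\le\delta\gamma/4$. The distance from $s\in\Gamma$ to the complement of $\mathcal S$ is at least $t^{-1}\cos2\delta+r\sin\delta\ge\delta|s|/2$. The disk of radius $\delta|s|/2$ about $s$ thus lies in $\mathcal S$. It contains $\sigma$, since $|\sigma-s|\le\sqrt2|s|^2/\gamma$. The Schwarz lemma on this disk and Eq. (C1) give

$$|G(\sigma,0)-G(s,0)|\le\frac{C\Lambda^2}\gamma,\qquad|G(\sigma,\gamma-\sigma)-G(\sigma,0)|\le C\Lambda^3\gamma\tau t .$$

Dropping the first term of $G_\gamma$ and replacing the prefactor of the second by 1 costs at most $C\Lambda/\gamma$. By Eq. (C2), this part of $\Gamma$ contributes at most $C[\Lambda^3/(\gamma t)+\Lambda^4\gamma\tau]$.

For $|s|>\delta\gamma/4$, Eq. (B2) bounds both $|G_\gamma(s)|$ and $|G(s,0)|$ by $Ce^{\Lambda}e^{\Lambda|s|\tau}/|s|$. This part contributes at most

$$\frac{C\Lambda^2}{\gamma t}\exp\Big(\Lambda-\frac{\gamma t}{128\Lambda^2}\Big)\le\frac{C\Lambda^2}{\gamma t},$$

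which completes the proof.

## Appendix D: Entropy estimate for exponential lags

Let $\mathcal R=\gamma(\gamma+A)^{-1}$, and define $h_k=\mathcal R^kh_0$, $v_k=(P\mathcal R)^kh_0$ and $u_k=\mathcal Rv_{k-1}$. The populations of $h_k$ are $\bar{\mathbf c}_k$, and those of $v_k$ are $\mathbf R^k\mathbf c(0)$. We follow the overlap $O_k=\langle\sqrt{h_k},\sqrt{v_k}\rangle$, which starts at $O_0=1$.

The Cauchy–Schwarz inequality gives $\sqrt{Pu}\ge P\sqrt u$ and $\sqrt{\mathcal Rh\,\mathcal Rv}\ge\mathcal R\sqrt{hv}$. Together with Eq. (5), these imply

$$O_k\ge\langle\sqrt{h_k},\sqrt{u_k}\rangle-\langle Q\sqrt{h_k},Q\sqrt{u_k}\rangle\ge O_{k-1}-\frac\tau2\Big[\mathcal E(\sqrt{h_k})+\mathcal E(\sqrt{u_k})\Big].$$

Let $\mathcal H(v)=\int w\,v\ln v\,d\mathbf r$, which is non-negative for a normalized density. If $u=\mathcal Rv$, the convexity of $x\ln x$ gives

$$4\mathcal E(\sqrt u)=\gamma\langle v-u,\ln u\rangle\le\gamma\big[\mathcal H(v)-\mathcal H(u)\big].$$

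To justify the logarithm, one adds a positive constant to $u$ and $v$ and lets it tend to zero.

Since $\mathcal H(Pu)\le\mathcal H(u)$ and $\mathcal H(h_0)=H$, the sums over $k$ telescope, and $1-O_k\le\gamma\tau H/4$. Finally,

$$\int w\,|h_k-v_k|\,d\mathbf r\le2\big\|\sqrt{h_k}-\sqrt{v_k}\big\|=2\sqrt{2(1-O_k)},$$

which gives Eq. (20).
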